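\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hb}{\overline{H}}

\title[A Short Proof of Partial Homogenization]{A Short Proof of Partial Homogenization for Nonconvex Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fehrman's theorem on coercive, possibly nonconvex Hamilton-Jacobi equations in stationary ergodic media. The theorem states that homogenization occurs almost surely at each minimizer of the effective Hamiltonian, and at each gradient lying on the boundary of the convex hull of its own sublevel set. The proof rests on a maximal function of the discounted solutions, taken over the discount factor. It uses neither the metric problem nor the subadditive ergodic theorem, treats the two kinds of gradient together, and applies equally to viscous equations.
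\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the partial homogenization theorem of Fehrman \cite{F}. We write the argument for first-order equations, and explain in Section 7 why it also covers viscous ones.

The medium is a probability space $(\Omega,\mathcal F,\PP)$ carrying a Hamiltonian $H(p,y,\omega)$ that is stationary and ergodic in $(y,\omega)$ and coercive, but not necessarily convex, in $p$. Homogenization concerns the limit as $\epsilon\to0$ of the solutions of
\begin{equation}\label{intro_eq}
u^\epsilon_t+H(Du^\epsilon,x/\epsilon,\omega)=0\quad\text{on }\R^d\times(0,\infty).
\end{equation}
This limit is governed by the solutions $v^\delta=v^\delta(y,\omega;p)$ of the approximate macroscopic problem
\begin{equation}\label{macro}
\delta v^\delta+H(p+Dv^\delta,y,\omega)=0\quad\text{on }\R^d,
\end{equation}
where $p\in\R^d$ and $0<\delta\le1$. As in \cite{F}, the effective Hamiltonian is the almost surely constant quantity
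\begin{equation}\label{effective}
\Hb(p)=\limsup_{\delta\to0}-\delta v^\delta(0,\omega;p).
\end{equation}
The question is for which $p$ this upper limit is a limit, uniformly on balls of radius of order $1/\delta$.

\begin{thm}[Fehrman {\cite[Theorem 1.1]{F}}]\label{main}
Assume \eqref{steady}. On a single event of probability one, whenever
\begin{equation}\label{condition}
\Hb(p)=\min_{\R^d}\Hb\qquad\text{or}\qquad p\in\partial\{\Hb\le\Hb(p)\}\cap\partial\Conv\{\Hb\le\Hb(p)\},
\end{equation}
we have
\begin{equation}\label{conclusion}
\lim_{\delta\to0}\,\sup_{y\in B_{R/\delta}}\abs{\Hb(p)+\delta v^\delta(y,\omega;p)}=0\quad\text{for all }R>0.
\end{equation}
\end{thm}

If $H$ is convex in $p$, then every $p$ satisfies \eqref{condition}, and Evans's perturbed test function method \cite{E} turns \eqref{conclusion} into the homogenization of \eqref{intro_eq}; see \cite[Section 7]{F}.

Our proof is built on one object. For $p\in\R^d$ and a level $\mu\in\R$, consider the maximal function
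\begin{equation}\label{maximal}
M(y,\omega)=\sup_{0<\delta\le1}\Big(v^\delta(y,\omega;p)+\frac{\mu}{\delta}\Big).
\end{equation}
If $M$ is finite, then it is stationary and Lipschitz, hence sublinear. The inequality $-\delta v^\delta\ge\mu-\delta M$ then gives $-\delta v^\delta\ge\mu-o(1)$ uniformly on $B_{R/\delta}$. If $M$ is infinite, we restrict the supremum to $\delta\ge1/n$. The resulting functions are stationary, tend to infinity, and are subsolutions at level $\mu$ wherever they are positive. In the limit they yield a random global subsolution with mean slope $p$, and this forces $p\in\Conv\{\Hb\le\mu\}$. Under \eqref{condition}, the second alternative is impossible for $\mu<\Hb(p)$.

The proof in \cite{F}, which develops the method of Armstrong and Souganidis \cite{AS}, constructs maximal subsolutions of a metric problem and applies the subadditive ergodic theorem to them. It studies the limit by weak convergence and by a perturbed test function, finds a ray on which the limit vanishes, and concludes by a separate argument for each case of \eqref{condition}. Uniformity on large balls comes from a further argument with Egorov's theorem. None of these steps is needed here. Besides the basic theory of \eqref{macro}, we use only Birkhoff's theorem for a single transformation and the weak compactness of probability measures on a compact metric space.

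The closest earlier argument is that of Cardaliaguet and Souganidis \cite{CS}, who drew on Lions and Souganidis \cite{LS2} and on Damron and Hanson \cite{DH}. From \cite{CS} we take the idea of passing to a limit in the joint law of the medium and a Lipschitz function, and then averaging the random slope of that function at infinity. There it is applied to $v^\delta$ itself, along a deterministic sequence of discounts, in order to construct correctors. One can deduce from their argument almost sure convergence at the extreme points of the convex hull in \eqref{condition}. At the remaining points, such as those inside a flat minimum, it gives convergence in probability, because the almost sure lower limit may be attained along discounts that depend on $\omega$.

The contribution of this paper is the use of \eqref{maximal}, which controls all discounts at once. It supplies both the almost sure convergence and its uniformity. Since the level $\mu$ is fixed in advance, it also removes the need, present in \cite{CS}, to track a limiting ergodic constant and prove that it is deterministic. The device of a truncated maximum that satisfies a useful inequality where it is positive is familiar from Garsia's proof of the maximal ergodic theorem \cite{G}. The supporting facts in Sections 3, 4 and 8 are known, and we include their proofs.

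For convex Hamiltonians, stochastic homogenization is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} in the first-order case, and to Lions and Souganidis \cite{LS1} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous case. Metric methods for level-set convex Hamiltonians appear in Armstrong and Souganidis \cite{AS2} and, for measurable coefficients, in Miao, Zhou and Zhu \cite{MZZ}. Without convexity, some restriction on $p$ is necessary. This was shown by Ziliotto \cite{Z} and Feldman and Souganidis \cite{FS}, and for viscous equations by Feldman, Fermanian and Ziliotto \cite{FFZ} and Jin \cite{J}.

Section 2 fixes the setting. Sections 3 and 4 record the basic properties of $v^\delta$ and $\Hb$. The maximal function is studied in Section 5, and Theorem \ref{main} is proved in Section 6. Section 7 treats viscous equations, and the appendix, Section 8, derives the one consequence of Birkhoff's theorem that we need.

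\section{Preliminaries}

\subsection{Notation}

The open ball of radius $R$ about the origin is $B_R$. The closed convex hull of $K\subset\R^d$ is $\Conv K$, with $\Conv\emptyset=\emptyset$, and $\{\Hb\le\mu\}$ stands for $\{q\in\R^d:\Hb(q)\le\mu\}$. Differential equations and inequalities are meant in the viscosity sense.

Let $\Lambda_L$ be the set of $L$-Lipschitz functions $w:\R^d\to\R$ with $w(0)=0$. Under locally uniform convergence it is a compact metric space, on which the shifts
$$(\theta_zw)(y)=w(y+z)-w(z),\qquad z\in\R^d,$$
form a group of continuous maps.

\subsection{The random medium}

The space $(\Omega,\mathcal F,\PP)$ carries a group $\{\tau_z\}_{z\in\R^d}$ of measure-preserving transformations, which is ergodic:
\begin{equation}\label{ergodic}
\text{an event invariant under every $\tau_z$ has probability zero or one.}
\end{equation}
A function $f(y,\omega)$, measurable in $\omega$, is \emph{stationary} if $f(y+z,\omega)=f(y,\tau_z\omega)$ for all $y,z$ and $\omega$.

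\subsection{The assumptions}

We suppose that
\begin{equation}\label{stationary}
H(p,\cdot,\cdot)\text{ is stationary for each }p\in\R^d,
\end{equation}
that
\begin{equation}\label{coercive}
\inf_{y,\omega}H(p,y,\omega)\to\infty\quad\text{as }\abs{p}\to\infty,
\end{equation}
and that for each $R>0$ there is $C_R$ such that, for $p,q\in B_R$ and all $y,z,\omega$,
\begin{equation}\label{regular}
\abs{H(p,y,\omega)}\le C_R,\qquad\abs{H(p,y,\omega)-H(q,z,\omega)}\le C_R(\abs{p-q}+\abs{y-z}).
\end{equation}
These are the hypotheses placed on $H$ in \cite[Section 2]{F}. We refer to them together as
\begin{equation}\label{steady}
\text{\eqref{ergodic}, \eqref{stationary}, \eqref{coercive} and \eqref{regular}.}
\end{equation}

There is no loss of generality in supposing also that
\begin{equation}\label{compact}
\text{$\Omega$ is a compact metric space, $\mathcal F$ is its Borel $\sigma$-algebra, and $H$ is jointly continuous.}
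\end{equation}
Indeed, Theorem \ref{main} involves $\omega$ only through the measurable map $\omega\mapsto H(\cdot,\cdot,\omega)\in C(\R^d\times\R^d)$. The closure of its range under locally uniform convergence is compact by the Arzel\`a-Ascoli theorem, is invariant under translations in $y$, and inherits the bounds \eqref{coercive} and \eqref{regular}. The image of $\PP$ is invariant and ergodic under these translations. From now on we work on this closure.

\section{The Approximate Macroscopic Problem}

We use the following standard facts about viscosity solutions; see \cite{CIL}. Under \eqref{coercive} and \eqref{regular}, a bounded subsolution of \eqref{macro} lies below any bounded supersolution (comparison), and there is a solution between them (Perron's method). Subsolutions and supersolutions are preserved when both the functions and the equations converge locally uniformly (stability). Finally, a test function touching an $L$-Lipschitz function has gradient of norm at most $L$ at the contact point, so that \eqref{regular} may be applied there.

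\begin{prop}\label{basic}
Assume \eqref{steady}. Equation \eqref{macro} has a unique bounded solution $v^\delta(\cdot,\omega;p)$. It is stationary, is jointly continuous in $(\delta,y,\omega)$, and satisfies
\begin{equation}\label{bounds}
\inf H(p,\cdot,\cdot)\le-\delta v^\delta\le\sup H(p,\cdot,\cdot).
\end{equation}
For each $R>0$ there are $L$ and $C$ such that, for $p,q\in B_R$ and all $\delta,y,\omega$,
\begin{equation}\label{lipschitz}
v^\delta(\cdot,\omega;p)\text{ is $L$-Lipschitz}\quad\text{and}\quad\abs{\delta v^\delta(y,\omega;p)-\delta v^\delta(y,\omega;q)}\le C\abs{p-q}.
\end{equation}
\end{prop}

\begin{proof}
The constants $-\delta^{-1}\sup H(p,\cdot,\cdot)$ and $-\delta^{-1}\inf H(p,\cdot,\cdot)$ are a subsolution and a supersolution. Perron's method and comparison give existence, uniqueness and \eqref{bounds}. Hence $H(p+Dv^\delta,y,\omega)\le C_R$, and \eqref{coercive} gives the Lipschitz bound. By \eqref{regular}, $v^\delta(\cdot,\omega;p)-C\abs{p-q}/\delta$ is then a subsolution of the equation for $q$, and comparison completes \eqref{lipschitz}. Stationarity follows from uniqueness. Continuity follows from the Arzel\`a-Ascoli theorem, stability and uniqueness.
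\end{proof}

\section{The Effective Hamiltonian}

We first check that the definition \eqref{effective} makes sense.

\begin{prop}\label{deterministic}
Assume \eqref{steady}. There are a locally Lipschitz, coercive function $\Hb:\R^d\to\R$ and an event $\Omega_1$ of probability one such that \eqref{effective} holds for all $\omega\in\Omega_1$ and $p\in\R^d$.
\end{prop}

\begin{proof}
Since $\abs{\delta v^\delta(0,\tau_z\omega;p)-\delta v^\delta(0,\omega;p)}\le L\delta\abs{z}$, the upper limit in \eqref{effective} is invariant under every $\tau_z$. By \eqref{ergodic} it is almost surely constant. Let $\Omega_1$ be an event of probability one on which it is constant for every $p\in\mathbb Q^d$. By \eqref{lipschitz}, it is constant on $\Omega_1$ for every $p\in\R^d$ and is locally Lipschitz in $p$. Coercivity follows from \eqref{bounds}.
\end{proof}

Next, a subsolution with a slope at infinity bounds $\Hb$ at that slope. This is the usual comparison with a subcorrector, as in \cite{LS2}.

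\begin{prop}\label{subcorrector}
Assume \eqref{steady}, and let $\omega\in\Omega_1$. If a Lipschitz function $w$ satisfies
$$H(p+Dw,y,\omega)\le\mu\ \text{ on }\R^d\qquad\text{and}\qquad w(y)=q\cdot y+o(\abs{y})\ \text{ as }\abs{y}\to\infty,$$
then $\Hb(p+q)\le\mu$.
\end{prop}

\begin{proof}
Given $0<\epsilon<1$, choose a constant $c$ so that
$$u(y)=w(y)-q\cdot y-\epsilon\sqrt{1+\abs{y}^2}-c\le0\quad\text{on }\R^d.$$
By \eqref{regular}, $H(p+q+Du,y,\omega)\le\mu+C\epsilon$ with $C$ independent of $\epsilon$. Thus $u-(\mu+C\epsilon)/\delta$ is a subsolution of \eqref{macro} for $p+q$, and its maximum with a sufficiently negative constant is a bounded subsolution. Comparison gives
$$-\delta v^\delta(0,\omega;p+q)\le\mu+C\epsilon-\delta u(0).$$
Let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\section{The Maximal Function}

The following proposition is the main step of the proof.

\begin{prop}\label{key}
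Assume \eqref{steady}. If $p\notin\Conv\{\Hb\le\mu\}$, then the maximal function \eqref{maximal} satisfies $M(0,\omega)<\infty$ almost surely.
\end{prop}

\begin{proof}
The functions $v^\delta=v^\delta(\cdot,\omega;p)$ share a Lipschitz constant $L$, so the event $\{M(0,\cdot)=\infty\}$ is invariant and has probability zero or one. We suppose that it has probability one, and show that $p\in\Conv\{\Hb\le\mu\}$.

Define
$$M_n(y,\omega)=\max_{1/n\le\delta\le1}\Big(v^\delta(y,\omega;p)+\frac\mu\delta\Big).$$
By Proposition \ref{basic}, $M_n$ is bounded, continuous, stationary and $L$-Lipschitz in $y$. By our supposition, $M_n(0,\omega)\to\infty$ almost surely. Moreover,
\begin{equation}\label{positive}
H(p+DM_n,y,\omega)\le\mu\quad\text{on }\{y:M_n(y,\omega)>0\}.
\end{equation}
Indeed, let $\phi$ be smooth, let $M_n-\phi$ have a local maximum at a point $y_0$ of this set, and let $\delta$ attain the maximum defining $M_n(y_0,\omega)$. Then $v^\delta-\phi$ also has a local maximum at $y_0$, so
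$$H(p+D\phi(y_0),y_0,\omega)\le-\delta v^\delta(y_0,\omega;p)=\mu-\delta M_n(y_0,\omega)<\mu.$$

Let $\pi_n$ be the law of the pair
$$(\omega,w)=\big(\omega,\;M_n(\cdot,\omega)-M_n(0,\omega)\big)$$
on the compact metric space $\Omega\times\Lambda_L$, and let $\pi$ be a weak limit of a subsequence. Under each $\pi_n$, by the stationarity of $M_n$,
\begin{equation}\label{law}
\omega\text{ has law }\PP,\qquad\theta_zw\text{ has the law of }w,\qquad w(z)\text{ has mean zero}\qquad(z\in\R^d).
\end{equation}
The maps sending $(\omega,w)$ to $\omega$, $\theta_zw$ and $w(z)$ are continuous, so \eqref{law} holds under $\pi$ as well.

For $R>0$, let $S_R$ be the set of pairs $(\omega,w)$ such that $H(p+Dw,y,\omega)\le\mu$ on $B_R$. It is closed, by stability. If $M_n(0,\omega)>LR$, then $M_n>0$ on $B_R$, so \eqref{positive} gives
$$\pi_n(S_R)\ge\PP\big(M_n(0,\cdot)>LR\big)\to1.$$
Since $S_R$ is closed, $\pi(S_R)=1$. Thus, $\pi$-almost surely, $\omega\in\Omega_1$ and $H(p+Dw,y,\omega)\le\mu$ on all of $\R^d$.

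By \eqref{law} and Proposition \ref{slope} of the appendix, there is a bounded random vector $Q$ of mean zero such that $w(y)=Q\cdot y+o(\abs y)$, $\pi$-almost surely. Proposition \ref{subcorrector} now gives $\Hb(p+Q)\le\mu$, $\pi$-almost surely. Therefore
\[
p=\int(p+Q)\,d\pi\in\Conv\{\Hb\le\mu\}.\qedhere
\]
\end{proof}

\section{The Almost Sure Characterization of the Effective Hamiltonian}

It remains to enclose $-\delta v^\delta$ between two bounds whose errors are stationary.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p$ satisfying \eqref{condition}, and rational numbers $\mu<\Hb(p)<\lambda$.

We first observe that $p\notin\Conv K$, where $K=\{\Hb\le\mu\}$. If $p$ minimizes $\Hb$, then $K$ is empty. In the other case, let $U$ be the interior of $\Conv\{\Hb\le\Hb(p)\}$, which is convex and does not contain $p$. The set $\{\Hb<\Hb(p)\}$ is open, so $K\subset\{\Hb<\Hb(p)\}\subset U$. Since $K$ is compact, its convex hull is already closed, and hence $\Conv K\subset U$.

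Now consider
$$M(y,\omega)=\sup_{0<\delta\le1}\Big(v^\delta(y,\omega;p)+\frac\mu\delta\Big)\quad\text{and}\quad N(y,\omega)=\inf_{0<\delta\le1}\Big(v^\delta(y,\omega;p)+\frac\lambda\delta\Big).$$
By Proposition \ref{key}, $M(0,\omega)$ is almost surely finite. So is $N(0,\omega)$: on $\Omega_1$, the quantity $v^\delta(0,\omega;p)+\lambda/\delta$ is positive for small $\delta$ by \eqref{effective}, and is bounded for the remaining $\delta$ by \eqref{bounds}. Thus, outside an invariant null set, $M$ and $N$ are real-valued, stationary and $L$-Lipschitz. By Proposition \ref{slope} both are almost surely $o(\abs y)$, and so, almost surely,
$$\lim_{\delta\to0}\,\sup_{y\in B_{R/\delta}}\delta\big(\abs{M(y,\omega)}+\abs{N(y,\omega)}\big)=0\quad\text{for all }R>0.$$
By the definitions of $M$ and $N$, for all $y\in\R^d$ and $0<\delta\le1$,
$$\mu-\delta M(y,\omega)\le-\delta v^\delta(y,\omega;p)\le\lambda-\delta N(y,\omega).$$
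Letting $\delta\to0$, and then $\mu,\lambda\to\Hb(p)$ through the rationals, proves that \eqref{conclusion} holds almost surely for this $p$.

Finally, intersect these events over a countable dense subset of the set of $p$ satisfying \eqref{condition}. By \eqref{lipschitz} and the continuity of $\Hb$, \eqref{conclusion} holds on the intersection for every such $p$.
\end{proof}

\section{A Remark on Viscous Hamilton-Jacobi Equations}

In \cite[Section 8]{F} the theorem is extended to second-order equations whose Hamiltonian also depends on parameters $r\in\R$ and $x\in\R^d$. The approximate macroscopic problem is then
\begin{equation}\label{viscous}
\delta v^\delta-\tr\big(A(y,\omega)D^2v^\delta\big)+H(p+Dv^\delta,r,x,y,\omega)=0\quad\text{on }\R^d.
\end{equation}
That extension is stated under structure conditions, such as those of \cite{LS1}, which provide a gradient bound by Bernstein's method. As in \cite{CS}, we take the bound itself as a hypothesis. Our assumptions are the following.
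\begin{enumerate}
\item[(a)] $A=\sigma\sigma^t$, where the matrix field $\sigma$ is stationary, and is bounded and Lipschitz in $y$ uniformly in $\omega$.
\item[(b)] For each $(r,x)$ the Hamiltonian satisfies \eqref{steady}, and it is continuous in $(p,r,x)$ uniformly with respect to $(y,\omega)$.
\item[(c)] Equation \eqref{viscous} has a bounded Lipschitz solution $v^\delta$, whose Lipschitz constant is bounded uniformly for $0<\delta\le1$, $\omega\in\Omega$ and $(p,r,x)$ in bounded sets.
\end{enumerate}
Under (a) and (b), comparison holds for \eqref{viscous} between bounded Lipschitz subsolutions and supersolutions \cite{CIL}. In particular, the solution in (c) is unique.

\begin{thm}\label{viscous_main}
Assume \textup{(a)}, \textup{(b)} and \textup{(c)}. There is an event of probability one on which the following hold for all $(r,x)$. The formula \eqref{effective}, applied to the solutions of \eqref{viscous}, defines a deterministic function $\Hb(\cdot,r,x)$. Moreover, \eqref{conclusion} holds at every $p$ that satisfies \eqref{condition} for this function.
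\end{thm}

\begin{proof}
Fix $(r,x)$ and make the reduction \eqref{compact} with the pair $(\sigma,H)$. Comparison with constants gives \eqref{bounds}, so (c) passes to the closure by the Arzel\`a-Ascoli theorem and stability. Propositions \ref{basic} and \ref{deterministic} follow as before, with (c) supplying existence and the Lipschitz bound.

In Proposition \ref{subcorrector}, the function $\sqrt{1+\abs y^2}$ has bounded Hessian, so the second-order term changes only the constant in $C\epsilon$. In Proposition \ref{key}, the inequality \eqref{positive} was obtained by using one test function for both $M_n$ and $v^\delta$, and $S_R$ was closed by stability. Both steps remain valid when $-\tr(AD^2\,\cdot\,)$ is added to the Hamiltonian. Section 6 makes no further use of the equation. This proves the theorem for fixed $(r,x)$.

By (b), (c) and comparison, $\delta v^\delta$ is continuous in $(p,r,x)$ uniformly with respect to $(\delta,y,\omega)$. Hence a countable dense set of triples gives one event on which $\Hb(p,r,x)$ is deterministic and continuous in all its variables. A countable dense subset of the triples satisfying \eqref{condition} then gives one event for \eqref{conclusion}.
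\end{proof}

\section{Appendix}

The proposition below is the Lipschitz case of the ergodic theorem for cocycles. See Boivin and Derriennic \cite{BD}, and \cite[Section 3]{CS} for this form, which does not assume ergodicity. Its last assertion also appears in Davini and Siconolfi \cite[Section 3]{DS}. We deduce it from Birkhoff's theorem: if $T$ preserves a probability measure and $f$ is bounded and measurable, then $\frac1n\sum_{k=0}^{n-1}f\circ T^k$ converges almost surely and in $L^1$.

\begin{prop}\label{slope}
Let $w$ be a random element of $\Lambda_L$ such that $\theta_zw$ has the law of $w$ for every $z\in\R^d$. Then there is a random vector $Q$, with $\abs Q\le L$ and $\E(Q)\cdot y=\E(w(y))$ for all $y$, such that almost surely
$$w(y)=Q\cdot y+o(\abs y)\quad\text{as }\abs y\to\infty.$$
In particular, a real-valued stationary function $Z(y,\omega)$ that is $L$-Lipschitz in $y$ is almost surely $o(\abs y)$.
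\end{prop}

\begin{proof}
Set $\ell(y,w)=\limsup_{n\to\infty}w(ny)/n$. This is $L$-Lipschitz in $y$, and $\ell(y,\theta_zw)=\ell(y,w)$ because $\abs{\theta_zw-w}\le2L\abs z$. Since
$$w(ny)=\sum_{k=0}^{n-1}(\theta_y^kw)(y),$$
Birkhoff's theorem shows that $w(ny)/n\to\ell(y,w)$ almost surely and in $L^1$. In particular, $\E(\ell(y,w))=\E(w(y))$.

The invariance of $\ell$ and of the law of $w$ gives, for any $x\in\R^d$,
$$\E\,\Big|\frac{(\theta_{nx}w)(ny)}n-\ell(y,w)\Big|=\E\,\Big|\frac{w(ny)}n-\ell(y,w)\Big|\to0.$$
Dividing the identity $w(nx+ny)=w(nx)+(\theta_{nx}w)(ny)$ by $n$ and taking limits in $L^1$, we find that $\ell(x+y,w)=\ell(x,w)+\ell(y,w)$ almost surely. So $\ell(\cdot,w)$ is almost surely additive on $\mathbb Q^d$. Being $L$-Lipschitz, it has the form $y\mapsto Q\cdot y$ with $\abs Q\le L$. Almost surely, the $L$-Lipschitz functions $y\mapsto w(ny)/n$ converge to $Q\cdot y$ on $\mathbb Q^d$, hence uniformly on $B_1$. This says that $w(y)=Q\cdot y+o(\abs y)$.

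For the last assertion, take $w=Z(\cdot,\omega)-Z(0,\omega)$. The law of $Z(ny,\cdot)$ does not depend on $n$, so $w(ny)/n\to0$ in probability, and $Q=0$ almost surely.
\end{proof}

\end{document}
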